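\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ep}{\epsilon}
\newcommand{\dmax}{d_{\max}}
\newcommand{\dmin}{d_{\min}}
\newcommand{\hmin}{h_{\min}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{The Axelrod model on the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In Axelrod's model of cultural dissemination, each of $n$ agents holds one of $q$ traits for each of $F$ features, and agents copy traits from one another at a rate proportional to the number they already share. Simulations by Pinto and Balenzuela suggest that on the complete graph, when $F$ is large, the final cultural domains undergo the Erd\H{o}s--R\'enyi phase transition. We prove this when $F$ is at least a fixed power of $n$. We also show that a fixed power of $\log n$ is enough for the domain sizes to have the Erd\H{o}s--R\'enyi limit law, with critical point $Fn/q=1$, and for global consensus to have a sharp threshold at $Fn/q=\log n$. The proofs combine an exact formula for the drift of the Laplacian of the overlap graph with sample path estimates for the extreme eigenvalues of a matrix-valued jump process.
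\end{abstract}

\section{Introduction}
Axelrod's model for the dissemination of culture \cite{axelrod} is one of the standard particle systems of social dynamics \cite{cfl}. It modifies the voter model by letting similar individuals interact more often. This produces a transition between a phase in which one culture dominates and a phase in which many small cultures coexist, first observed numerically on the square lattice \cite{cmv}. Rigorous work has mostly concerned the one-dimensional lattice, where clustering or fixation is known in several ranges of the parameters \cite{lanchier,ls,lsc}. The thesis \cite{li} considers two dimensions with both parameters large. Here we locate the transition on the complete graph when the number of features is large. To our knowledge, it has been studied in that setting only by simulation and by approximate master equations \cite{pb,pppb}.

There are $n$ agents. The \emph{culture} of an agent consists of $F$ \emph{features}, each of which takes one of $q\ge2$ values, called \emph{traits}. Initially all traits are independent and uniform. The following step is then repeated.
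\begin{itemize}[noitemsep]
\item An ordered pair of agents is chosen uniformly. They interact with probability equal to the fraction of features on which they agree.
\item If they interact and are not identical, the first agent picks uniformly a feature on which they disagree, and adopts the trait of the second.
\end{itemize}
The process stops when any two agents agree on all features or on none. The population is then partitioned into groups of identical agents, called \emph{domains}. If there is only one domain we speak of \emph{consensus}.

Let $G_0$ be the graph in which two agents are adjacent if they initially agree on some feature, and let
$$p=1-(1-1/q)^F,\qquad \lambda=Fn/q.$$
Thus $p$ is the edge probability of $G_0$, and $\lambda$ is close to its mean degree when $p$ is small. Agents in different components of $G_0$ never share a trait, so each domain lies inside a component. On the basis of simulations and finite-size scaling, Pinto and Balenzuela \cite{pb} predicted the following for large $F$.
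\begin{enumerate}[noitemsep]
\item The components of $G_0$ do not break up, and each one becomes a domain.
\item The model therefore has the phase transition of the Erd\H{o}s--R\'enyi graph $G(n,p)$, at $\lambda=1$.
\end{enumerate}
Their explanation is that a given pair of neighbours is unlikely to lose all common traits as $F\to\infty$. This reasoning applies to a fixed population, whereas a phase transition requires $n\to\infty$. In a large population every trait is overwritten many times, and connectivity has to be maintained by links that are constantly replaced. It can be lost: for $F=3$, the simulations in \cite{pppb} show connected populations that end up fragmented.

In this article we prove the prediction for $F$ polynomial in $n$, and we obtain the distribution of domain sizes and the consensus threshold for $F$ polylogarithmic in $n$. Precise statements follow the construction of the process in the next section.

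\section{Construction and Main Results}
Write $\xi(x,i)$ for the trait of agent $x$ in feature $i$. The \emph{overlap} and the \emph{distance} of two agents are
$$j_{xy}=|\{i:\xi(x,i)=\xi(y,i)\}|,\qquad h_{xy}=F-j_{xy},$$
so $j_{xx}=F$ and $h$ satisfies the triangle inequality. We work in continuous time, which does not affect the final state. For $x\ne y$, and for each feature on which $x$ and $y$ disagree, $x$ adopts the trait of $y$ at rate
$$r_{xy}=j_{xy}/\max(h_{xy},1).$$
Note that $j_{xy}/F\le r_{xy}\le j_{xy}$, also for identical agents, between whom there are no transitions.

In the first two theorems $F$ and $q$ depend on $n$, and whp means with probability tending to $1$ as $n\to\infty$. The exponent $C$ is an absolute constant. Our proofs give $C=4\cdot10^5$, which we have not tried to improve. Let $\rho(c)$ be the largest solution of $\rho=1-e^{-c\rho}$, which is positive exactly when $c>1$.

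\begin{theorem}\label{thm:er}
Suppose $F\ge n^C$, and let $q\ge2$ be arbitrary. The process can be coupled with $G(n,p)$ so that whp the domains are exactly the components of $G(n,p)$.
\end{theorem}

In particular, by \cite{er}, if $\lambda\to c\in(0,\infty)$ then the fraction of agents in the largest domain tends to $\rho(c)$ in probability. Since $q$ is arbitrary, the theorem also covers the critical window. The next result allows far fewer features than agents.

\begin{theorem}\label{thm:log}
Suppose $F\ge(\log n)^C$.
\begin{enumerate}[label=(\alph*)]
\item If $\lambda\to c\in(0,\infty)$, then for each $k\ge1$ the fraction of agents in domains of size $k$ tends in probability to $(ck)^{k-1}e^{-ck}/k!$. These limits sum to $1-\rho(c)$.
\item If $\lambda-\log n\to c\in[-\infty,\infty]$, then
$$\lim_{n\to\infty}\P(\mathrm{consensus})=\exp(-e^{-c}).$$
For finite $c$, whp all domains but one are single agents, and the number of these converges in distribution to a Poisson variable with mean $e^{-c}$.
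\end{enumerate}
\end{theorem}

Part (a) says that a fraction $\rho(c)$ of the agents end in domains of unbounded size. We prove that they form a single domain only in the range of Theorem \ref{thm:er}. We do not treat the case of fixed $F$.

Both theorems rest on a criterion for consensus from a deterministic initial state. A \emph{class} $\C$ is the set of agents holding a given trait in a given feature. We follow only the classes that are initially non-empty, of which there are at most $nF$. Let $N$ be the size of the largest class, and define
$$J=(j_{xy}),\qquad d_x=\sum_yj_{xy}=\sum_{\C\ni x}|\C|,\qquad L=\diag(d)-J.$$
Then $L$ is the Laplacian of the graph with edge weights $j_{xy}$. Let $\gamma$ be its \emph{spectral gap}, the least eigenvalue of $L$ on $\1^\perp$. Write $\dmin,\bar d,\dmax$ for the minimum, mean and maximum of the $d_x$, and let $\hmin=\min_{x\ne y}h_{xy}$. Since $\gamma(1-1/n)\le L_{xx}=d_x-F\le F(n-1)$, we have
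\begin{equation}\label{eq:basic}
\dmin-\gamma\ge F-\gamma/n\ge0,\qquad F\le\dmin\le\dmax\le FN.
\end{equation}

\begin{theorem}\label{thm:gap}
Let $F$ be larger than an absolute constant, let $A=F^{1/2000}$, and suppose $n\ge2$ and $(\log n)^2\le A$. From any state with
$$\gamma\ge FN/A\quad\hbox{and}\quad\hmin\ge F/4,$$
consensus is reached with probability at least $1-e^{-A/2}$.
\end{theorem}

The heuristic behind this is as follows. If fluctuations are ignored, Lemma \ref{lem:formulas} below gives
$$\gamma'\ge2\gamma(\dmin-\gamma)/F\ge2\gamma(1-\gamma/(Fn))\quad\hbox{and}\quad\dmax'\le2\dmax.$$
So the gap keeps pace with the degrees until it is of order $Fn$, and the population cannot split. There are two obstacles to a proof. Nearly identical agents update a single feature at a rate of order $F$, and fluctuations accumulate over a number of updates per agent that may far exceed any power of $F$. We divide the evolution into three phases.
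\begin{enumerate}[noitemsep]
\item Early phase: overlaps grow like branching processes, and classes remain small.
\item Middle phase: nearly identical agents appear, and typical classes grow to a power of $A$.
\item Late phase: traits mix much faster than classes grow, and the drift repairs the fluctuations.
\end{enumerate}

Section \ref{sec:path} contains general sample path estimates and the drift formulas. In Section \ref{sec:early} we study the early phase, and deduce Theorems \ref{thm:er} and \ref{thm:log}(b) from Theorem \ref{thm:gap}. Section \ref{sec:late} treats the other two phases and proves Theorems \ref{thm:gap} and \ref{thm:log}(a). Standard inequalities and facts about $G_0$ are in the Appendix. Throughout, $A=F^{1/2000}$, and inequalities are asserted for $F$ sufficiently large.

\section{Sample path estimation}\label{sec:path}
Consider a continuous-time Markov chain on a finite state space. Let $X$ be a function of the state, with values in the reals or in the real symmetric matrices. Its \emph{drift} and \emph{diffusivity} are
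$$\mu(X)=\sum\hbox{rate}\cdot\Delta X,\qquad\sigma^2(X)=\sum\hbox{rate}\cdot(\Delta X)^2,$$
where the sums run over the transitions out of the current state. If $X$ also depends smoothly on time, its time derivative is added to $\mu(X)$. For real $X$ we use the following continuous-time form of Freedman's inequality \cite{freedman}, which we take, along with this notation, from Foxall \cite[Section 3]{foxall}. It also applies to stopped processes.

\begin{lemma}\label{lem:scalar}
If $|\Delta X|\le c$, $0<\beta c\le1/2$ and $a>0$, then
$$\P\Big(X_t-X_0\ge a+\int_0^t(\mu(X)+\beta\sigma^2(X))\,ds\ \hbox{ for some }t\ge0\Big)\le e^{-\beta a}.$$
\end{lemma}

For matrices we need an estimate in which the drift is tested only against the top eigenvectors of $X$. Given $\theta>0$, write
$$\av{\mu(X)}=\tr(e^{\theta X}\mu(X))/\tr e^{\theta X}.$$
The proof uses the trace exponential method of \cite{aw,troppf}; see \cite{bgm} for continuous time. The norm is the operator norm.

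\begin{lemma}\label{lem:matrix}
Let $X$ take values in the symmetric operators on a Euclidean space of dimension $k$. Let $\zeta$ be a bounded stopping time before which all possible jumps satisfy $\|\Delta X\|\le1/\theta$. Suppose that $\|\int_0^\zeta\sigma^2(X)\,ds\|\le w$ and $\int_0^\zeta\|\mu(X)\|\,ds\le\Lambda$ for constants $w,\Lambda$. Then with probability at least $1-e^{-a}$, for all $t\le\zeta$,
$$\lambda_{\max}(X_t)\le\lambda_{\max}(X_0)+\int_0^t\av{\mu(X)}\,ds+\frac{a+\log k}{\theta}+\theta w+2\theta^2w\Lambda.$$
\end{lemma}

\begin{proof}
Let $H_t=\theta X_t-\theta^2\int_0^t\sigma^2(X)\,ds$. The Golden--Thompson inequality and the bound $e^u\le1+u+u^2$ for $|u|\le1$ give
$$\tr e^{H+\theta\Delta X}-\tr e^H\le\tr\big(e^H(\theta\Delta X+\theta^2(\Delta X)^2)\big).$$
After summing over transitions, the quadratic term cancels the time derivative. So before $\zeta$ the drift of $\tr e^H$ is at most $\theta\tr(e^H\mu(X))$, and
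$$\tr e^{H_t}\cdot\exp\Big(-\theta\int_0^t\frac{\tr(e^H\mu(X))}{\tr e^H}\,ds\Big),$$
stopped at $\zeta$, is a positive supermartingale. With probability at least $1-e^{-a}$ it never exceeds $e^ake^{\theta\lambda_{\max}(X_0)}$. Since $\|H-\theta X\|\le\theta^2w$, we have $\log\tr e^H\ge\theta\lambda_{\max}(X)-\theta^2w$. By \eqref{eq:gibbs}, the integrand differs from $\av{\mu(X)}$ by at most $2\theta^2w\|\mu(X)\|$. The result follows on taking logarithms.
\end{proof}

We now compute these quantities for the Axelrod model. Let $R$ be the Laplacian with weights $r_{xy}$, so that $R\succeq L/F$. Define
$$g_x=\sum_{y\ne x}r_{xy}h_{xy},\qquad V_\C=\sum_{x\in\C,\,y\notin\C}r_{xy},\qquad Y_z=2\sum_{\C\ni z}V_\C.$$
Agent $x$ changes at rate $g_x\le d_x-F$, with equality if no other agent is identical to $x$. By symmetry of $r$, the size $|\C|$ jumps by $+1$ and by $-1$ at rate $V_\C$ each. Thus $Y_z$ is the rate of transitions that alter a class containing $z$.

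\begin{lemma}\label{lem:formulas}
We have $\mu(d)=-Rd+2g$, and for $x\ne z$,
\begin{equation}\label{eq:muh}
\mu(h_{xz})=\sum_{y\ne x}r_{xy}(h_{yz}-h_{xz})+\sum_{y\ne z}r_{zy}(h_{xy}-h_{xz}).
\end{equation}
If $Lv=sv$, then
\begin{equation}\label{eq:key}
v^\top\mu(L)v=\sum_{x<y}r_{xy}(d_x+d_y-2s)(v_x-v_y)^2.
\end{equation}
The jumps satisfy $|\Delta d_z|\le N$, $|\Delta\bar d|\le2N/n$, $\|\Delta L\|\le2N$ and $\tr((\Delta L)^2)\le7N^2$. Moreover,
\begin{align*}
\sigma^2(d_z)&\le N^2g_z+Y_z,&\sigma^2(L)&\preceq\diag(8N^2g+4NY),\\
|\mu(d_z)|&\le3N\dmax,&\|\mu(L)\|&\le N\dmax+4(N\dmax^3)^{1/2}.
\end{align*}
\end{lemma}

\begin{proof}
For $z\ne x$, when $x$ copies feature $i$ from $y$, the overlap $j_{xz}$ changes by
$$\1(\xi(y,i)=\xi(z,i))-\1(\xi(x,i)=\xi(z,i)).$$
This expression vanishes when $x$ and $y$ agree on $i$, and its sum over all $i$ is $j_{yz}-j_{xz}$. This proves \eqref{eq:muh}. As $(RJ)_{xx}=g_x$ and the diagonal of $J$ is constant, $\mu(J)=-RJ-JR+2\diag(g)$. Applying this to $\1$ gives $\mu(d)$, and then
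$$\mu(L)=RJ+JR-\diag(Rd).$$
To obtain \eqref{eq:key}, substitute $J=\diag(d)-L$ and use
$$2(v_x-v_y)(d_xv_x-d_yv_y)-(v_x^2-v_y^2)(d_x-d_y)=(d_x+d_y)(v_x-v_y)^2.$$

Suppose $x$ moves from $\C$ to $\C'$, and let $U=(\C\cup\C')\setminus\{x\}$, so that $|U|<2N$. Then $\Delta L$ is the Laplacian of the star from $x$ to $\C'$ minus that of the star from $x$ to $\C\setminus\{x\}$. Its diagonal is $\Delta d$. This gives the bounds on the jumps and on $\sigma^2(d_z)$. The bound on $\sigma^2(L)$ follows by summing, over all transitions, the inequality
$$|(\Delta L)v|^2\le(|U|+1)\sum_{z\in U}(v_x-v_z)^2\le8N^2v_x^2+4N\sum_{z\in U}v_z^2.$$

Finally, $|d_x-d_y|\le Nh_{xy}$ and $\sum_z|j_{xz}-j_{yz}|\le2Nh_{xy}$. Hence $|(Rd)_x|\le N\dmax$, and the absolute row sums of $RJ$ are at most $2N\dmax$. Its absolute column sums are at most $\sum_{x\ne y}r_{xy}(j_{xz}+j_{yz})\le2\dmax^2$. By the Schur test, $\|RJ\|\le2(N\dmax^3)^{1/2}$.
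\end{proof}

The drift of $\sum_xd_x\le Fn^2$ is twice the total transition rate, and that rate is at least $2$ in any non-absorbing state. Therefore
\begin{equation}\label{eq:jumps}
\E[\hbox{number of transitions}]\le Fn^2,\qquad\E[\hbox{absorption time}]\le Fn^2.
\end{equation}

\section{Early phase}\label{sec:early}
In this section the initial traits are independent and uniform. Let $\ell=A^{1/100}$. The hypothesis of either Theorem \ref{thm:er} or Theorem \ref{thm:log} gives $\ell\ge(\log n)^2$, which we assume from now on. Taking Theorem \ref{thm:gap} for granted, we prove the following.

\begin{proposition}\label{prop:comp}
Suppose that $ne^{-\lambda}$ is bounded, or that $\ell\ge n$. Then whp the domains are the components of $G_0$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:er} and \ref{thm:log}(b)]
Combine Proposition \ref{prop:comp} with parts (a) and (b) of Lemma \ref{lem:graph}. When $\lambda-\log n\to-\infty$ in Theorem \ref{thm:log}(b), the proposition is not needed, because an isolated vertex of $G_0$ rules out consensus.
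\end{proof}

To prove Proposition \ref{prop:comp} we show that each component reaches a state to which Theorem \ref{thm:gap} applies. For a set $S$ of agents, let $Z_S$ be the number of classes that meet both $S$ and its complement. There are two cases, according to the size of $n/q$.

\begin{lemma}\label{lem:dense}
If $n/q\ge\ell^{-10}$, then whp the initial state satisfies the hypotheses of Theorem \ref{thm:gap}.
\end{lemma}

\begin{lemma}\label{lem:sparse}
Suppose $n/q<\ell^{-10}$. Let $\lambda_+=\max(\lambda,1)$, and define $t_0\ge0$ by $\lambda_+e^{2t_0}=F\ell^{-10}$. There is an event $E$, determined by time $t_0$ and holding whp, on which $N\le2\ell$ and $\dmax-F\le F\ell^{-6}$ at time $t_0$. If $Z$ is any of the processes $Z_S$, or $j_{xy}$ with $x\ne y$, then for $m>0$,
\begin{equation}\label{eq:yule}
\P(E,\ Z(t_0)\le m\mid\xi_0)\le\ell^{-3Z(0)}\exp(2\ell^{13}\lambda_+m/F).
\end{equation}
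\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
By Lemma \ref{lem:dense}, and by passing to subsequences, we may assume $n/q<\ell^{-10}$. Each component of $G_0$ evolves as an Axelrod model of its own. It suffices to show that whp every component with at least two agents has gap at least $F\ell^{-25}$ at time $t_0$. Indeed, $A=\ell^{100}$, so on $E$ Theorem \ref{thm:gap} then applies to each of them, and $ne^{-A/2}\to0$.

Suppose first that $ne^{-\lambda}$ is bounded. Apply \eqref{eq:yule} to $Z_S$ with $m=|S|F\ell^{-15}$. Since $\ell^{-3Z}\le\ell^{-1}\ell^{-2Z}$ for $Z\ge1$, the probability that $E$ holds and some $S$ with $|S|\le n/2$ and $Z_S(0)\ge1$ has $Z_S(t_0)\le m$ is at most
$$\ell^{-1}\sum_{1\le|S|\le n/2}e^{2\lambda|S|/\ell^2}\E[\ell^{-2Z_S(0)}].$$
This is $O(1/\ell)$ by Lemma \ref{lem:cuts}. A non-empty proper subset $S$ of a component has $Z_S(0)\ge1$, and always $\sum_{x\in S,y\notin S}j_{xy}\ge Z_S$. So by Cheeger's inequality \eqref{eq:cheeger}, whp each component has gap at least $(F\ell^{-15})^2/(2F\ell^{-6})\ge F\ell^{-25}$.

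It remains to treat $\ell\ge n$ with $\lambda\le\log n$. Whenever $\lambda\le\ell$, \eqref{eq:yule} gives
\begin{equation}\label{eq:edge}
\P(E,\ j_{xy}(t_0)\le F\ell^{-14}\mid\xi_0)\le e^2\ell^{-3}\quad\hbox{for each edge $xy$ of $G_0$}.
\end{equation}
There are at most $\ell^2$ edges, so whp they all have overlap at least $F\ell^{-14}$ at time $t_0$. By \eqref{eq:tree}, each component then has gap at least $F\ell^{-16}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dense}]
Let $k=\ell\max(1,n/q)$. For any value of $n/q$, \eqref{eq:binom} gives
\begin{equation}\label{eq:N0}
\P(\hbox{some class of feature $i$ has initial size above }k-1)\le ne^{-\ell}.
\end{equation}
So whp $N\le k$. Write $L=\sum_iL_i$, where $L_i$ is the contribution of feature $i$. Let $L_i'=L_i$ if all classes of feature $i$ have size at most $k$, and $L_i'=0$ otherwise. These matrices are i.i.d., and $0\preceq L_i'\preceq kI$. By symmetry, $\E L_i'=bI$ on $\1^\perp$, where $b/n$ is the probability that two given agents agree on $i$ and $L_i'=L_i$. Given that they agree, deleting one of them leaves independent uniform traits. Hence \eqref{eq:N0} shows that $b\ge n/(2q)\ge k/(2\ell^{11})$.

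The matrix Chernoff inequality \cite{troppu} states that the least eigenvalue of $\sum_iL_i'$ on $\1^\perp$ is below $Fb/2$ with probability at most $ne^{-Fb/(8k)}$, which is $o(1)$. So whp $\gamma\ge FN/(4\ell^{11})\ge FN/A$. Since $q\ge2$, Hoeffding's inequality gives $\P(\hmin<F/4)\le n^2e^{-F/8}=o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sparse}]
Let $\eta=\ell^{-6}$, let $\zeta$ be the first time that $N>2\ell$ or $\dmax-F>\eta F$, and let $E=\{\zeta>t_0\}$. Note that $t_0\le\log F\le\ell$. Before $\zeta$ we have
$$g_x=d_x-F,\qquad\sum_yr_{xy}\le2g_x/F\le2\eta.$$
By \eqref{eq:N0} and \eqref{eq:binom}, whp $N\le\ell$ and $\dmax-F\le\ell\lambda_+$ at time $0$. Before $\zeta$ a class grows at rate at most $4\eta\ell\le1/\ell$, so by \eqref{eq:binom}, whp no class gains more than $\ell$ members by time $t_0\wedge\zeta$.

Next consider the degrees. Before $\zeta$, Lemma \ref{lem:formulas} gives $\mu(d_x)\le\sum_yr_{xy}g_y+2g_x\le(2+2\eta)g_x$. Separating $x$ from the other members of its classes, we find $Y_x\le2(g_x+2\eta g_x)$, so $\sigma^2(d_x)\le5\ell^2g_x$. Let $X=e^{-(2+2\eta)t}(d_x-F)$, stopped at $\zeta$ or on reaching $20\ell^3\lambda_+$. Its drift is non-positive and $\int\sigma^2(X)\le50\ell^5\lambda_+$. Lemma \ref{lem:scalar}, with $\beta=1/(10\ell^2)$ and $a=10\ell^3$, shows that from $X_0\le\ell\lambda_+$ this level is reached with probability at most $e^{-\ell}$. So whp $\dmax-F\le40F\ell^{-7}<\eta F$ at time $t_0\wedge\zeta$, and $E$ holds whp.

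We claim that before $\zeta$ the process $Z$, which has jumps of size one, increases at rate at least $(2-4\eta)Z$ and decreases at rate at most $4\eta Z$. For $Z=j_{xy}$ this is immediate, since a given trait of a given agent is overwritten at rate at most $2\eta$. For $Z=Z_S$, each class counted by $Z_S$ has at most two members whose departure removes it from the count, which bounds the rate of decrease. Copying between $S$ and its complement occurs at total rate at least $2Z_S$. With probability at least $1-2\eta$, both agents are alone in their classes for the chosen feature, and then $Z_S$ increases. This proves the claim.

Let $\alpha=2-\ell^{-2}$, and let $u(t)=(1+(\ell^3-1)e^{-\alpha t})^{-1}$, so that $u'=\alpha u(1-u)$ and $u\ge u(0)=\ell^{-3}$. Before $\zeta$,
$$\mu(u^Z)\le Zu^Z(1-u)(\alpha-2+4\eta+4\eta/u)\le0.$$
Hence the left side of \eqref{eq:yule} is at most $\ell^{-3Z(0)}u(t_0)^{-m}$. To conclude, note that $\log(1/u(t_0))\le2\ell^3e^{-2t_0}=2\ell^{13}\lambda_+/F$.
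\end{proof}

\section{Middle and late phases}\label{sec:late}
We now prove Theorem \ref{thm:gap}, so we assume $n\ge2$ and $(\log n)^2\le A$. Say that an event holds \emph{with very high probability} (wvhp) if it fails with probability at most $(nF)^{O(1)}e^{-A}$, uniformly over the initial states under discussion. This bound is less than $e^{-A/2}$. By \eqref{eq:jumps} and the strong Markov property, an estimate that holds wvhp may be applied from all jump times at once. Fix
$$\theta=A^5,\qquad\ep=A^{-3},\qquad M=A^{22},\qquad B=A^{120}.$$
Let $\bar N=\bar d/F$, the mean size of the class of a random agent in a random feature. Call a state \emph{balanced} if $\gamma\ge\bar d/A^2$ and $\dmax\le A^2\bar d$. Call it \emph{good} if it is balanced and either $\hmin\ge F/100$ or $\bar N\ge n/200$.

\begin{proposition}\label{prop:middle}
Suppose that initially $\gamma\ge FN/A$.
\begin{enumerate}[noitemsep,label=(\alph*)]
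\item If $n\le M$, then wvhp consensus is reached.
\item If $n>M$ and $N\le A^{20}$, then wvhp the process visits a good state with $\bar N\ge A^{19}/4$ and $N\le A^{30}\bar N$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:late}
From a good state with $\bar N\ge A^{19}/4$ and $N\le A^{30}\bar N$, wvhp consensus is reached.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
The two propositions together cover the cases $n\le M$ and $N\le A^{20}$. If $N>A^{20}$, then \eqref{eq:basic} gives $\bar d\ge\gamma\ge FN/A\ge\dmax/A$, so Proposition \ref{prop:late} applies to the initial state.
\end{proof}

\subsection{Control of the gap, degrees and distances}
Fix a scale $K\in[1,n]$ and let $D=FK$. Let $\zeta_K$ be the first time $t$ at which
$$t\ge B/K,\quad\dmax>BD,\quad N>BK\quad\hbox{or}\quad\max_z\int_0^tY_z\,ds\ge BD.$$
We track $m=\lambda_{\max}(X)$ for the following choices of $X$:
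\begin{equation}\label{eq:list}
-L/D\ \hbox{ on }\1^\perp,\qquad\pm\diag(d)/D,\qquad\pm\bar d/D,\qquad\pm\diag(d_x-\bar d)/D,\qquad-\diag(h_{xz})_{x\ne z}/F.
\end{equation}

\begin{lemma}\label{lem:track}
Fix $s_0\ge0$. For each $X$ in \eqref{eq:list}, wvhp
\begin{equation}\label{eq:track}
m_t\le m_s+\int_s^t\av{\mu(X)}\,du+\ep
\end{equation}
whenever $s\le t\le\zeta_K$ and $s$ is either $s_0$ or a jump time. On this event, if $s_0\le t\le\zeta_K$, $\kappa\ge0$, and $\av{\mu(X)}\le-\kappa$ at all times in $[s_0,t)$ at which $m>b$, then
\begin{equation}\label{eq:barrier}
m_t\le\max(m_{s_0}-\kappa(t-s_0),\,b)+2\ep.
\end{equation}
\end{lemma}

\begin{proof}
We use the bounds of Lemma \ref{lem:formulas}. In addition, the total transition rate is at most $n\dmax$, and $h_{xz}$ makes unit jumps at rate at most $2\dmax$. For each $X$ in \eqref{eq:list}, up to time $\zeta_K$, this gives
$$\|\Delta X\|\le3B/F,\qquad\Big\|\int\sigma^2(X)\Big\|\le12B^4/F,\qquad\int\|\mu(X)\|\le5B^3F^{1/2}.$$
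With $a=A$, the error in Lemma \ref{lem:matrix} is at most $2A/\theta+132\,\theta^2B^7F^{-1/2}\le\ep$. This proves \eqref{eq:track}. For \eqref{eq:barrier} we may assume $m_t>b$. If $m>b$ throughout $[s_0,t]$, take $s=s_0$. Otherwise take for $s$ the last time up to $t$ at which $m$ jumped above $b$, and note that $m_s\le b+\ep$.
\end{proof}

The next lemma supplies the drift bounds. It is deterministic.

\begin{lemma}\label{lem:drift}
The following hold in every state.
\begin{enumerate}[label=(\alph*)]
\item For $X=\diag(d)/D$ or $\bar d/D$, we have $\av{\mu(X)}\le2\dmax/D$. For their negatives, $\av{\mu(X)}\le0$.
\item For $X=-L/D$, if $\dmin\ge\gamma+\ep D$, then $-D\av{\mu(X)}\ge2\gamma(\dmin-\gamma-\ep D)/F-1$.
\item For $X=\pm\diag(d_x-\bar d)/D$, if $\dmax\le2A^2D$ and $m>1/200$, then $\av{\mu(X)}\le4A^2-\gamma/(400A^7F)$.
\item For $X=-\diag(h_{xz})/F$, we have $\av{\mu(X)}\le2$. If $|d_x-D|\le D/100$ for all $x$, $\gamma\ge0.49D$, $K\le n/100$ and $\hmin<F/80$, then $\av{\mu(X)}\le2-K/200$.
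\end{enumerate}
\end{lemma}

\begin{proof}
For diagonal $X$, let $\pi$ be the probability vector proportional to the diagonal of $e^{\theta X}$.

(a) Use $\mu(d)=-Rd+2g$ and $0\le g_x\le\dmax$. The sum $\pi^\top Rd=\sum_{x<y}r_{xy}(\pi_x-\pi_y)(d_x-d_y)$ has the required sign, term by term.

(b) The left side is an average of $v^\top\mu(L)v$ over an orthonormal eigenbasis of $L$ on $\1^\perp$, with weights proportional to $e^{-\theta s/D}$, where $s$ is the eigenvalue. If $s\le\gamma+\ep D$, then \eqref{eq:key} and $R\succeq L/F$ give $v^\top\mu(L)v\ge2(\dmin-\gamma-\ep D)\gamma/F$. The other eigenvectors have total weight at most $ne^{-A^2}$. All quantities involved are $(nF)^{O(1)}$, so they cost at most $1$.

(c) The terms involving $g$ contribute at most $2\dmax/D\le4A^2$. Since $(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$, the remaining term is
$$-\sum_{x<y}r_{xy}(\pi_x-\pi_y)(X_{xx}-X_{yy})\le-\frac4\theta\sum_{x<y}r_{xy}(\sqrt{\pi_x}-\sqrt{\pi_y})^2\le-\frac{4\gamma}{\theta F}\Big(1-\frac1n\Big(\sum_x\sqrt{\pi_x}\Big)^2\Big).$$
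Let $U=\{x:X_{xx}\ge1/400\}$. The entries of $X$ sum to zero and are at least $-2A^2$, so $|U|/n\le1-1/(800A^2+1)$. Outside $U$ we have $\pi_x\le e^{-\theta/400}$. By the Cauchy--Schwarz inequality,
$$\frac1n\Big(\sum_x\sqrt{\pi_x}\Big)^2\le\big(\sqrt{|U|/n}+\sqrt n\,e^{-\theta/800}\big)^2\le1-\frac1{1600A^2}.$$

(d) In \eqref{eq:muh}, copying between $x$ and $z$ contributes at least $-2F$. As $\pi_{xz}$ and $r_{xy}$ are symmetric,
\begin{equation}\label{eq:pairs}
\sum_{x\ne z}\pi_{xz}\mu(h_{xz})\ge-2F+2\sum_z\sum_{\{x,y\}\not\ni z}r_{xy}(\pi_{xz}-\pi_{yz})(h_{yz}-h_{xz}).
\end{equation}
Each term of the double sum is non-negative, which proves the first bound.

For the second, fix $x$ and let $S=\{y:h_{xy}\le F/20\}$. Then $|S|\le d_x/(0.95F)\le0.011n$, and any two members of $S$ have overlap at least $0.9F$. Therefore
$$0.48D|S|\le\gamma|S|(1-|S|/n)\le\1_S^\top L\1_S\le|S|(1.01D-0.9F|S|).$$
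It follows that $F|S|\le0.6D$, and so $\sum_{y\notin S}r_{xy}\ge(d_x-F|S|)/F\ge K/3$. Since $\hmin<F/80$, the pairs $(x,z)$ with $h_{xz}\le F/60$ carry $\pi$-mass at least $0.9$. For such a pair and $y\notin S$, the triangle inequality gives $h_{yz}>F/30$. Hence $y\ne z$, $h_{yz}-h_{xz}\ge F/60$ and $\pi_{yz}\le\pi_{xz}/2$. Distinct triples $(x,y,z)$ of this kind give distinct terms in \eqref{eq:pairs}, whose right side is therefore at least
$$-2F+2\cdot0.9\cdot\frac12\cdot\frac F{60}\cdot\frac K3=-2F+\frac{FK}{200}.\qedhere$$
\end{proof}

Once classes are large, these drifts turn a balanced state into a good one in a short time.

\begin{lemma}\label{lem:window}
Start from a balanced state with $\bar N\ge A^{18}$. Let $K$ be the initial value of $\bar N$, and let $\tau=A^{12}/K$. Then wvhp, for all $t\le3\tau\wedge\zeta_K$,
\begin{equation}\label{eq:window}
|\bar d-D|\le2\ep D,\qquad\dmax\le2A^2D,\qquad\gamma\ge D/(3A^2),\qquad\hmin(t)\ge\hmin(0)-F/200,
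\end{equation}
and if $\zeta_K\ge3\tau$, the state at time $3\tau$ is good.
\end{lemma}

\begin{proof}
We work on the events of Lemma \ref{lem:track} for $s_0=0,\tau,2\tau$, and at times up to $3\tau\wedge\zeta_K$. Letters refer to the parts of Lemma \ref{lem:drift}. Note that $\tau\le A^{-6}$. By (a) and Gronwall's inequality, $\dmax\le(A^2+\ep)De^{6\tau}\le2A^2D$. Then (a) and (d) give the bounds on $\bar d$ and $\hmin$, and (a) with \eqref{eq:basic} gives $\dmin\ge D/A^2-\ep D$. By (b), $\av{\mu(-L/D)}\le0$ whenever $D/(3A^2)\le\gamma<D/(2A^2)$. By \eqref{eq:barrier}, at the first time that $\gamma<D/(3A^2)$ we would have $\gamma\ge D/(2A^2)-2\ep D$, which is impossible. This proves \eqref{eq:window}.

Now suppose $\zeta_K\ge3\tau$. We apply \eqref{eq:barrier} three more times.

\emph{Degrees.} For $X=\pm\diag(d_x-\bar d)/D$, part (c) allows $b=1/200$ and $\kappa=K/A^{10}$. Since $m_0\le A^2=\kappa\tau$, we get $|d_x-D|\le D/100$ on $[\tau,3\tau]$.

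\emph{Gap.} From time $\tau$, part (b) allows $b=-1/2$ and $\kappa=K/A^3$ for $X=-L/D$. So $\gamma\ge0.49D$ on $[2\tau,3\tau]$, and the final state is balanced.

\emph{Distances.} If $K>n/100$, the final state has $\bar N\ge n/200$. Otherwise, from time $2\tau$, part (d) allows $b=-1/80$ and $\kappa=K/A$, and so $\hmin(3\tau)\ge F/100$.
\end{proof}

\subsection{Middle phase}
In the middle phase we have no lower bound on distances, so $V_\C$ may be of order $F$. Disagreements between nearly identical agents are used up quickly, however, and this allows us to bound the time integral of $V_\C$.

\begin{lemma}\label{lem:class}
Suppose that initially $N=N_0\le M$. Let $\zeta=A\wedge\inf\{t:\dmax>FM\}$. Then wvhp
\begin{equation}\label{eq:class}
N\le A^{47}\quad\hbox{and}\quad\max_z\int_0^tY_z\,ds\le A^{117}F\qquad\hbox{for all }t\le\zeta.
\end{equation}
If $N_0\le A^{20}$, define $t_1$ by $N_0e^{2t_1}=A^{20}$. Then wvhp $\zeta>t_1+1$, and $\dmax\le2FN_0e^{2t}$ for $t\le t_1+1$.
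\end{lemma}

\begin{proof}
Fix a class $\C$ of feature $i$. Let $h'$ be the distance computed from the other features, and define
$$k_{xy}=\max(1-2h'_{xy}/F,\,0),\qquad H=\sum_{x\in\C,\,y\notin\C}k_{xy}.$$
If $k_{xy}$ is positive, or can become so in one transition, then $j_{xy}\ge F/3$. Before $\zeta$ each $x$ has at most $3M$ such partners $y$. In particular $0\le H\le3M|\C|$.

A transition in feature $i$ leaves $k$ unchanged. Put $s_y=\sum_{z\notin\C}k_{yz}-\sum_{z\in\C}k_{yz}$. Then $H$ changes by $s_y-1$ when $y$ joins $\C$, and by $-s_x-1$ when $x$ leaves $\C$. These jumps are at most $4M$ in size. Each pair $x\in\C$, $y\notin\C$ causes both at rate $r_{xy}$, and $|s_y-s_x|\le6M\cdot2h_{xy}/F$. So feature $i$ contributes at most
$$-2V_\C+\frac{12M}F\sum_{x\in\C}g_x\le-2V_\C+12M^2|\C|$$
to $\mu(H)$. Transitions in other features affect at most $3M|\C|$ terms of $H$, each at rate at most $2FM$ and by at most $2/F$. One such transition changes $H$ by at most $6M/F$. Altogether,
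$$\mu(H)\le-2V_\C+24M^2|\C|,\qquad\sigma^2(H)\le32M^2V_\C+|\C|.$$

Stop at $\zeta$, or when $|\C|$ reaches $N_*=M^2A^3=A^{47}$. Apply Lemma \ref{lem:scalar} to $H$, with $\beta=1/(32M^2)$ and $a=A/\beta$. Since $H\ge0$ and $H_0\le3M^2$, wvhp
$$\int V_\C\,ds\le3M^2+32M^2A+25M^2N_*A\le26M^2N_*A.$$
Next apply it to $|\C|$, which has drift $0$ and diffusivity $2V_\C$, with $\beta=1/(208M^2A)$ and $a=A/\beta$. We find that wvhp $|\C|\le M+208M^2A^2+N_*/4<N_*$. So wvhp no class reaches $N_*$ by time $\zeta$, and $\int_0^\zeta V_\C\,ds\le26M^4A^4$ for every class. An agent changes at rate at most $FM$, so wvhp it belongs to at most $3FMA$ different classes before $\zeta$. Then $\int_0^\zeta Y_z\,ds\le156FM^5A^5\le A^{117}F$, which proves \eqref{eq:class}.

On this event $\zeta_1\ge\zeta$, so we may use Lemma \ref{lem:track} with $K=1$. By Lemma \ref{lem:drift}(a) and Gronwall's inequality, $\dmax\le(N_0+\ep)Fe^{2t}$ for $t\le\zeta$. This is less than $FM$ for $t\le t_1+1$, and $t_1+1\le10\log A+1<A$.
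\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:middle}]
Use Lemmas \ref{lem:track} and \ref{lem:drift}(b) with $K=1$ and $X=-L/F$.

(a) Every state has $N\le M$ and $\dmax\le FM$, so by Lemma \ref{lem:class}, wvhp $\zeta_1>1$ from any state. If $F/(2A)\le\gamma<2F/A$, then \eqref{eq:basic} gives $\dmin-\gamma-\ep F\ge0.9F$, and so $\av{\mu(X)}\le-1/(2A)$. Suppose $\gamma(0)\ge F/A$. By \eqref{eq:barrier}, wvhp
$$\gamma(t)/F\ge\min\big(1/A+t/(2A),\,2/A\big)-2\ep$$
for $t\le1$, up to and including the first time that $\gamma<F/(2A)$. Hence there is no such time in $[0,1]$, and $\gamma(1)\ge F/A$. Repeat this on successive unit intervals until absorption. By \eqref{eq:jumps}, wvhp $\gamma>0$ in the absorbing state, which is then a consensus.

(b) Work on the event of Lemma \ref{lem:class}. For $t\le t_1$ we have $\gamma\le\dmax\le2FA^{20}$. Since $n>M$, \eqref{eq:basic} gives $\dmin-\gamma-\ep F\ge(1-3A^{-2})F$. So $-F\av{\mu(X)}\ge(2-1/A)\gamma$ as long as $\gamma\ge F/(2A)$. Until this fails, \eqref{eq:track} yields
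$$\gamma(t)\ge\gamma(0)-\ep F+(2-1/A)\int_0^t\gamma\,ds,\quad\hbox{and hence}\quad\gamma(t)\ge(\gamma(0)-\ep F)e^{(2-1/A)t}.$$
Thus it does not fail by time $t_1$. As $t_1\le10\log A$, we get $\gamma(t_1)\ge FA^{19}/2$. The state at time $t_1$ is therefore balanced, with $\bar N\ge A^{19}/2$. Apply Lemma \ref{lem:window} from that time. Since $3\tau<1$, the bounds of Lemma \ref{lem:class} show that $\zeta_K>3\tau$. We arrive at a good state with $\bar N\ge A^{19}/4$ and $N\le A^{47}\le A^{30}\bar N$.
\end{proof}

\subsection{Late phase}
We will iterate Lemma \ref{lem:window}. For this, $\bar N$ must stay large and no class may outgrow it. Consider the condition
\begin{equation}\label{eq:W}
\dmax\le3A^2\bar d,\quad\hbox{and either }\hmin\ge F/200\hbox{ or }\bar N\ge n/400.
\end{equation}

\begin{lemma}\label{lem:slow}
Suppose that initially $\bar N\ge A^{19}/4$ and $N\le A^{30}\bar N$. Then wvhp $\bar N\ge A^{18}$ and $N\le A^{32}\bar N$, up to and including the first time that \eqref{eq:W} fails.
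\end{lemma}

\begin{proof}
Stop when \eqref{eq:W} or one of the two conclusions fails. Let $\bar g$ be the mean of the $g_x$, and for a transition let $\delta=\Delta\bar d/\bar d$. By Lemma \ref{lem:formulas} and $N\le n$,
$$|\delta|\le\frac2F,\qquad\sum\hbox{rate}\cdot\delta=\frac{2\bar g}{\bar d},\qquad\sum\hbox{rate}\cdot\delta^2\le n\bar g\Big(\frac{2N}{n\bar d}\Big)^2\le\frac{4A^{32}}F\cdot\frac{\bar g}{\bar d}.$$
Since $(1+\delta)^{-A}\le1-A\delta+A^2\delta^2$, the stopped process $\bar N^{-A}$ is a supermartingale. So wvhp $\bar N$ stays above $\bar N(0)/e$.

Fix a class $\C$, and let $y=|\C|/(A^{30}\bar N)$. Suppose $1<y\le A^2$. Then $\bar N<n/400$, so $\hmin\ge F/200$. It follows that
$$\bar g=\bar d-F\ge\bar d/2,\qquad V_\C\le200|\C|\dmax/F\le600A^2\bar N|\C|.$$
With $\alpha=\Delta|\C|/(A^{30}\bar N)$ we have $\Delta y=(\alpha-y\delta)/(1+\delta)$, and so $e^{\Delta y}-1\le\alpha-y\delta+O(\alpha^2+y^2\delta^2)$. Summing over transitions,
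$$\mu(e^y)\le ye^y\big(-1+O(A^{-28})+O(A^{34}/F)\big)\le0.$$
Initially $y\le1$. Each excursion of $y$ above $1$ starts below $2$, so it passes $A^2$ with probability at most $e^{2-A^2}$. A union bound over classes and excursions, using \eqref{eq:jumps}, completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:late}]
Work on the event of Lemma \ref{lem:slow}. Suppose that at some stopping time the state is good and \eqref{eq:W} has held so far, as is the case at time $0$. Then $\bar N\ge A^{18}$, and we apply Lemma \ref{lem:window} from this time.

Up to and including time $3\tau\wedge\zeta_K$, the bounds \eqref{eq:window} imply \eqref{eq:W}, and hence $N\le2A^{32}K$. If $K\ge n/200$ we use $Y_z\le n\dmax$. Otherwise $\hmin\ge F/200$ throughout, and $Y_z\le400\dmax^2/F$. In both cases $Y_z\le1600A^4DK$, so $\int Y_z\,ds\le4800A^{16}D$. Thus none of the conditions defining $\zeta_K$ is met, and $\zeta_K>3\tau$. So the state at time $3\tau$ is good, \eqref{eq:W} has still not failed, and we may repeat the argument.

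Each interval has length at least $1/n$. By \eqref{eq:jumps}, the expected number of intervals begun before absorption is at most $Fn^3+1$, so wvhp Lemma \ref{lem:window} succeeds on all of them. Then $\gamma>0$ in the absorbing state, which is therefore a consensus.
\end{proof}

\subsection{Sizes of the domains}
In the setting of Theorem \ref{thm:log}(a), some edges of $G_0$ may be lost or remain weak, so we cannot bound the gap. We count small eigenvalues instead.

\begin{proof}[Proof of Theorem \ref{thm:log}(a)]
Let $\nu$ be the number of components of $G_0$, and let $\nu'\ge\nu$ be the number of domains. At most $\nu'-\nu$ components split, and they produce at most $2(\nu'-\nu)$ domains. By Lemma \ref{lem:graph}(c), it suffices to show that $(\nu'-\nu)/n\to0$ in probability.

Lemma \ref{lem:sparse} applies. By \eqref{eq:edge} and \eqref{eq:binom}, whp $E$ holds, $G_0$ has maximum degree at most $\ell^2$, and all but $n/\ell$ of its edges have overlap at least $F\ell^{-14}$ at time $t_0$. Condition on such a history, and restart the clock at $t_0$.

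Take a rooted spanning forest of the edges with overlap at least $F\ell^{-14}$. Repeatedly cut off a minimal descendant subtree with at least $\ell$ vertices. This leaves at most $\nu+2n/\ell$ trees, each with at most $\ell^4$ vertices. By \eqref{eq:tree}, $L$ has at most $\nu+2n/\ell$ eigenvalues below $\kappa_0=F\ell^{-22}$.

Fix a smooth non-increasing $f$ with $f=1$ on $(-\infty,1/2]$ and $f=0$ on $[1,\infty)$. Define
$$\kappa_t=\min(\kappa_0e^t,F/2),\qquad\Phi_t=\tr f(L_t/\kappa_t),$$
so that $\Phi_0\le\nu+2n/\ell$. Let $T=\log A$, and let $\zeta$ be the first time that $N>A^{47}$ or $\dmax>FM$. Since $N_0\le2\ell$, Lemma \ref{lem:class} shows that $\zeta>2T$ whp. For a unit eigenvector of $L$ with eigenvalue $s\le F/2$, \eqref{eq:key} and $\dmin\ge F$ give $v^\top\mu(L)v\ge s\ge s\kappa'_t/\kappa_t$. As $f'\le0$, the first-order part of $\mu(\Phi)$, including the time derivative, is non-positive. By \eqref{eq:taylor}, before $\zeta$ the remainder is
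$$O(n\dmax N^2/\kappa_0^2)=O(nA^{117}/F).$$
Therefore $\E[\Phi_t;\,\zeta>t]\le\nu+o(n)$, uniformly in $t\le2T$.

Fix $k$. Call a class \emph{small} if it belongs to the first feature and has size between $1$ and $k$, and let $Q_t$ be the number of small classes. Different domains have different traits in the first feature, so $\nu'\le Q_t+n/k$ for every $t$. For $t\ge T$ we have $\kappa_t=F/2$, so at most $\Phi_t$ eigenvalues of $L$ lie below $F/4$. The normalized indicators of the small classes are orthonormal. By Ky Fan's minimum principle,
$$\sum_{\C\ \mathrm{small}}V_\C\ge\frac1F\sum_{\C\ \mathrm{small}}\frac{\1_\C^\top L\1_\C}{|\C|}\ge\frac{Q_t-\Phi_t}4.$$
The successive sizes of a class form a stopped simple random walk absorbed at $0$, which visits a level $b$ at most $2b$ times in expectation. Hence $\E\int_0^\infty\sum_{\C\ \mathrm{small}}2V_\C\,dt\le nk(k+1)$. Averaging over $t\in[T,2T]$, we obtain
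$$\E\nu'\le\nu+o(n)+2nk(k+1)/T+n/k.$$
Divide by $n$, let $n\to\infty$, and then let $k\to\infty$.
\end{proof}

\section*{Appendix}
\textbf{Standard estimates.}
\begin{enumerate}
\item If $X$ is binomial or Poisson with mean at most $b$, then for $k\ge b$,
\begin{equation}\label{eq:binom}
\P(X\ge k)\le(eb/k)^k.
\end{equation}
\item Consider a weighted graph on $k\ge2$ vertices, with weighted degrees at most $b$. If the weight leaving $S$ is at least $a|S|$ whenever $|S|\le k/2$, then Cheeger's inequality \cite{sj} bounds the gap of its Laplacian by
\begin{equation}\label{eq:cheeger}
\gamma\ge a^2/(2b).
\end{equation}
If instead the edges of weight at least $a$ connect the graph, then
\begin{equation}\label{eq:tree}
\gamma\ge a/k^2.
\end{equation}
To see this, note that a unit vector in $\1^\perp$ has two entries differing by at least $k^{-1/2}$, and apply the Cauchy--Schwarz inequality along a path between them.
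\item For symmetric $H,H'$, with $\|\cdot\|_1$ the trace norm,
\begin{equation}\label{eq:gibbs}
\big\|e^H/\tr e^H-e^{H'}/\tr e^{H'}\big\|_1\le2\|H-H'\|.
\end{equation}
Indeed, along the segment $H_s$ from $H$ to $H'$, Duhamel's formula and H\"older's inequality give $\|\frac d{ds}e^{H_s}\|_1\le\|H-H'\|\tr e^{H_s}$.
\item For smooth $f$ and symmetric $X,\Delta$,
\begin{equation}\label{eq:taylor}
|\tr f(X+\Delta)-\tr f(X)-\tr(f'(X)\Delta)|\le\tfrac12\|f''\|_\infty\tr(\Delta^2).
\end{equation}
This holds because, in an eigenbasis of $X+s\Delta$, the second derivative of $\tr f(X+s\Delta)$ is the sum of the squared entries of $\Delta$ weighted by divided differences of $f'$.
\end{enumerate}

\noindent\textbf{The initial graph.} We keep the notation of Section \ref{sec:early} and the assumption $\ell\ge(\log n)^2$. All quantities refer to time $0$.

\begin{lemma}\label{lem:cuts}
Suppose $n/q<\ell^{-10}$. For $|S|=s$ and $0\le u\le1$,
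\begin{equation}\label{eq:laplace}
\E[u^{Z_S}]\le\exp\big(-(1-u)(1-n/q)\lambda s(1-s/n)\big).
\end{equation}
If also $ne^{-\lambda}\le b$ for a constant $b\ge1$, then for large $n$ and $1\le s\le n/2$,
\begin{equation}\label{eq:dominate}
\sum_{|S|=s}e^{2\lambda s/\ell^2}\E[\ell^{-2Z_S}]\le(2eb)^s/s!+2^{-s}.
\end{equation}
\end{lemma}

\begin{proof}
In a given feature, a given trait appears both inside and outside $S$ with probability
$$\big(1-(1-1/q)^s\big)\big(1-(1-1/q)^{n-s}\big)\ge(1-n/q)\,s(n-s)/q^2.$$
The indicators of these $Fq$ events are increasing functions of disjoint sets of occupancy numbers, so they are negatively associated \cite{dr}. Hence $\E[u^{Z_S}]$ is at most its value for independent indicators, which gives \eqref{eq:laplace}.

The left side of \eqref{eq:dominate} is then at most $\binom ns\exp(-\lambda s(1-s/n-4\ell^{-2}))$. This decreases in $\lambda$, so we may put $\lambda=\log(n/b)$, in which case $e^{4\lambda/\ell^2}\le2$. For $s\le n/\lambda$ the bound is at most $(2eb)^s/s!$. For larger $s$ it is at most $(2e\lambda e^{-\lambda/2})^s\le2^{-s}$.
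\end{proof}

\begin{lemma}\label{lem:graph}
The graph $G_0$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $F\ge n^3$, then $G_0$ and $G(n,p)$ can be coupled so that whp they have the same components.
\item Suppose $\lambda-\log n\to c$. If $c=\infty$ then whp $G_0$ is connected, and if $c=-\infty$ then whp it has an isolated vertex. If $c$ is finite, then whp all components but one are isolated vertices, and their number is asymptotically Poisson with mean $e^{-c}$.
\item If $\lambda\to c\in(0,\infty)$, the fraction of vertices in components of size $k$ tends in probability to $(ck)^{k-1}e^{-ck}/k!$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with (b). If $n/q\ge\ell^{-10}$, then $c=\infty$ and $G_0$ is connected whp by Lemma \ref{lem:dense}. So assume $n/q<\ell^{-10}$. For fixed $s$ and $\lambda=O(\log n)$, the probability that $s$ given vertices are isolated is
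$$\Big((1-s/q)^{n-s}\prod_{k<s}(1-k/q)\Big)^F=(1+o(1))e^{-\lambda s}.$$
The case $c=-\infty$ follows by Chebyshev's inequality, and the Poisson limit by the method of moments.

For $c>-\infty$, \eqref{eq:laplace} with $u=0$ shows that the expected number of sets of size $s$ with $Z_S=0$ is at most $e^{-cs}/s!+o(1)$. Up to $o(1)$, sets of isolated vertices already account for this number. So for each fixed $s\ge2$, whp there is no component of size $s$. By the summable bound \eqref{eq:dominate}, whp there is no component with size in $[2,n/2]$. When $c=\infty$ the same argument excludes $s=1$.

(a) If $\lambda>2\log n$, both graphs are connected whp, by (b) and the connectivity threshold of $G(n,p)$. So assume $\lambda\le2\log n$. In one feature, a given pair of agents agrees with probability $1/q$, and two distinct pairs both agree with probability $1/q^2$. The same is true of the edges of $G(n,1/q)$. So the graph of agreeing pairs can be coupled to equal $G(n,1/q)$ except with probability $O(n^4/q^2)$. The union of $F$ independent copies of $G(n,1/q)$ is $G(n,p)$, and $Fn^4/q^2=\lambda^2n^2/F\to0$.

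(c) Explore the components of one or two given vertices, revealing the members of one class at a time. While a bounded number of vertices have been found, whp each has $F-O(1)$ unrevealed classes when its turn comes. Each undiscovered vertex belongs to each of these with conditional probability $(1+o(1))/q$, independently over vertices and features. So the numbers of new vertices are asymptotically independent and Poisson with mean $c$. The two component sizes thus behave as the total progenies of independent Poisson Galton--Watson trees, which equal $k$ with probability $(ck)^{k-1}e^{-ck}/k!$. Chebyshev's inequality completes the proof.
\end{proof}

\end{document}
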